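# Strong-coupling asymptotics of the scattering matrix for a δ-interaction on an infinite curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the operator $H_\beta=-\Delta-\beta\delta(\cdot-\Gamma)$, where $\Gamma$ is an infinite planar curve. Exner and Kondej conjectured that its scattering matrix at the energy $k^2-\beta^2/4$ converges, for fixed $k$ and $\beta\to\infty$, to that of the one-dimensional Schrödinger operator with the curvature-induced potential. We prove this conjecture with an error $O(\beta^{-2})$, for a class of curves which need not have asymptotes. The convergence is uniform up to the top of the negative spectrum, and we find the exact leading term of the uniform error. The fixed-$k$ result is also obtained for locally deformed hyperplanes in every dimension.

## 1. Introduction

This paper is concerned with scattering along a curve which carries a strong attractive $\delta$-interaction. Let $\Gamma:\mathbb R\to\mathbb R^2$ be a unit-speed $C^4$ curve with unit normal $\nu$. Its curvature $\kappa$ is defined by $\nu'=\kappa\Gamma'$. We assume that

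$$|\Gamma(s)-\Gamma(s')|\ge c_0|s-s'|\quad\text{for some }c_0>0,\tag{1.1}$$

$$\kappa,\kappa',\kappa''\in L^2(\mathbb R)\cap L^\infty(\mathbb R),\qquad \sup_s|\kappa(s)|\log(e+s^2)<\infty.\tag{1.2}$$

These conditions hold for every simple $C^4$ curve which ends in two half-lines pointing in different directions. They also hold for some curves without asymptotic directions, such as the one with tangent angle $\frac12\sin\log(1+s^2)$. For $\beta>0$, let $H_\beta$ be the self-adjoint operator in $L^2(\mathbb R^2)$ given by the form

$$q(\psi,\psi)=\|\nabla\psi\|^2-\beta\int_\Gamma|\psi|^2\,ds,\qquad \psi\in H^1(\mathbb R^2).$$

The comparison operator is

$$K=-\frac{d^2}{ds^2}+V_0(s),\qquad V_0=-\frac14\kappa^2 .$$

For $k>0$, each solution of $Kf=k^2f$ satisfies

$$f(s)=a_\pm e^{-ik|s|}+c_\pm e^{ik|s|}+o(1)\quad\text{as}\quad s\to\pm\infty.\tag{1.3}$$

The scattering matrix of $K$ is the unitary map $S(k):(a_-,a_+)\mapsto(c_-,c_+)$.

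To define its counterpart for $H_\beta$, we put

$$\Phi(s,u)=\Gamma(s)+u\nu(s),\qquad h(s,u)=1+u\kappa(s),\qquad d(s)=d_0\log(e+s^2).$$

For small $d_0>0$, the map $\Phi$ is injective on $\Sigma=\{|u|<d(s)\}$ (Lemma 2.1). We fix an even function $\chi\in C_0^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$, and we set

$$\varphi(s,u)=N(s)\,\chi\big(u/d(s)\big)\,e^{-\beta|u|/2},\qquad (Jf)(\Phi(s,u))=h^{-1/2}f(s)\varphi(s,u).$$

Here $N(s)>0$ is chosen so that $\int\varphi^2du=1$, and $Jf=0$ outside $\Phi(\Sigma)$.

A *guided wave* of momentum $k\in(0,\beta/2)$ is a function $\psi=Jf+w$ with the following properties:

- $w\in H^1(\mathbb R^2)$, $f'\in L^2+L^\infty$, and $f$ satisfies (1.3);
- $q(\psi,\eta)=(k^2-\beta^2/4)(\psi,\eta)$ for all compactly supported $\eta\in H^1(\mathbb R^2)$.

The incoming amplitude $a=(a_-,a_+)$ and the outgoing amplitude $c=(c_-,c_+)$ depend only on $\psi$. For a locally deformed line they give the usual reflection and transmission coefficients (Remark 2.6). We prove three theorems.

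**Theorem 1.** *Let $k_0>0$. There are constants $\beta_0$ and $C$ with the following property. For $\beta\ge\beta_0$ and $k_0\le k<\beta/2$, each $a\in\mathbb C^2$ is the incoming amplitude of exactly one guided wave, and the matrix $S_\beta(k):a\mapsto c$ satisfies*

$$\|S_\beta(k)-S(k)\|\le Ck\beta^{-2}.\tag{1.4}$$

*Moreover, $H_\beta$ has neither eigenvalues nor singular continuous spectrum in $(k_0^2-\beta^2/4,\,0)$.*

**Theorem 2.** *As $\beta\to\infty$, we have, uniformly in $k_0\le k<\beta/2$,*

$$S_\beta(k)=e^{-i\theta}S(k)+O(\beta^{-2}),\qquad \theta=\Big(\frac{3k}{\beta^2}-\frac{10k^3}{\beta^4}\Big)\int_{\mathbb R}\kappa^2ds.\tag{1.5}$$

*In particular,*

$$\sup_{k_0\le k<\beta/2}\|S_\beta(k)-S(k)\|=\sqrt{\tfrac25}\;\beta^{-1}\int_{\mathbb R}\kappa^2ds+O(\beta^{-2}).\tag{1.6}$$

For the third theorem, let $\Gamma\subset\mathbb R^n$, $n\ge3$, be a smooth, connected, properly embedded hypersurface which coincides with a hyperplane outside a ball. Let $L$ be its shape operator, and put $K=-\Delta_\Gamma+\frac14(\operatorname{tr}L)^2-\frac12\operatorname{tr}L^2$. The amplitudes now belong to $L^2(\mathbb S^{n-2})$ and are defined in Section 4.

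**Theorem 3.** *Let $I\subset(0,\infty)$ be compact. For large $\beta$ and $k\in I$, each incoming amplitude belongs to exactly one guided wave, and $\|S_\beta(k)-S(k)\|\le C\beta^{-2}$ in the operator norm.*

The potential $-\kappa^2/4$ was obtained for strong $\delta$-interactions by Exner and Yoshitomi [8], who studied the eigenvalues for a loop. The analogue for surfaces is in [6], and [4] surveys the subject. Condition (1.1) goes back to [5]. Exner and Kondej [7] constructed the scattering matrix of a locally deformed line at negative energies. For $C^4$ deformations and fixed $k\ne0$, they conjectured that it converges to that of $K$ [7, Conjecture 4.1]. Dittrich [2] later developed the scattering theory of bent, asymptotically straight curves at fixed coupling. To our knowledge the conjecture has remained open, and Theorem 1 contains it.

Our starting point is the method of [8], namely bracketing in a strip around $\Gamma$ followed by separation of variables. As is pointed out in [7], bracketing and min-max estimates do not apply directly to generalized eigenfunctions. We therefore use the Neumann estimate only on functions orthogonal to the transverse ground state. There it gives a lower bound which is uniform over all negative energies, so this component can be eliminated exactly. The elimination is the classical Feshbach method, familiar from thin Dirichlet waveguides (see [3]). The corrector in Section 3 is found by the device of Dalgarno and Lewis [1].

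## 2. Proof of Theorem 1

We write $b=\beta/2$ and assume throughout that $b$ is large. Constants $C$ may depend on $\Gamma$, $\chi$, $d_0$ and $k_0$, but not on $b$ or $k$. Forms are linear in the first argument. We begin with the coordinates.

**Lemma 2.1.** *If $d_0$ is small, then $\frac12\le h\le\frac32$ on $\Sigma$ and $\Phi$ is injective on $\Sigma$. Moreover, $|\Phi(s,u)|\to\infty$ as $|s|\to\infty$ in $\Sigma$.*

*Proof.* By (1.2), $|\kappa|d\le C_1d_0$ with $C_1$ independent of $d_0$. This gives the bound on $h$. The last claim follows from $|\Phi(s,u)-\Gamma(0)|\ge c_0|s|-d(s)$.

Suppose that $\Phi(s,u)=\Phi(s',u')$ with $s\le s'$, and let $d_0\le c_0/8$. Since $|d'|\le d_0$, condition (1.1) gives $c_0|s-s'|\le2d(s)+d_0|s-s'|$. Hence $|s-s'|\le4d(s)/c_0$, and $|d-d(s)|\le d(s)/2$ on $[s,s']$.

On the rectangle $[s,s']\times[-2d(s),2d(s)]$, both $h-1$ and the variation of the tangent are therefore $O(d_0)$. For small $d_0$, the differential of $\Phi$ differs there from a fixed orthogonal matrix by less than $\frac12$. Thus $\Phi$ is injective on the rectangle, which contains both points. ∎

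We put

$$\varphi_0(u)=b^{1/2}e^{-b|u|},\qquad \omega(u)=b^{1/2}e^{-b|u|/2},\qquad \varrho=|\kappa|+|\kappa'|+|\kappa''|+(1+s^2)^{-1}.$$

Then $\varrho\in L^2\cap L^\infty$, and $|u|^j\varphi\le C_jb^{-j}\omega$ for every $j\ge0$.

Let $T=-\partial_u^2+b^2$ act for $u\neq0$ on continuous functions satisfying $v'(+0)-v'(-0)=-\beta v(0)$. Both $\varphi_0$ and $\varphi(s,\cdot)$ satisfy this condition, and $T\varphi_0=0$.

We call a function on $\Sigma$ *negligible* if it is $O(b^{-10}\varrho^2e^{-3b|u|/4})$. Where $\chi(u/d)\ne1$, we have $e^{-b|u|/4}\le(e+s^2)^{-bd_0/16}$. Since $d'$ and $d''$ are bounded, it follows that

$$\varphi-\varphi_0,\quad \varphi_s,\quad \varphi_{ss},\quad T\varphi\quad\text{are negligible.}\tag{2.1}$$

Let $U\psi=h^{1/2}\,\psi\circ\Phi$ and $\tilde q(\psi,\eta)=q(\psi,\eta)+b^2(\psi,\eta)$. Suppose that $\psi,\eta\in H^1_{\rm loc}$ have supports which meet in a compact subset of $\Phi(\Sigma)$. With $v=U\psi$ and $y=U\eta$, a change of variables and an integration by parts give, as in [8, Lemma 2.2],

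$$\tilde q(\psi,\eta)=\int_\Sigma\big(h^{-2}v_s\bar y_s+v_u\bar y_u+(V+b^2)v\bar y\big)\,ds\,du-\beta\int_{\mathbb R} v(s,0)\bar y(s,0)\,ds,\tag{2.2}$$

where

$$V=-\frac{\kappa^2}{4h^2}+\frac{u\kappa''}{2h^3}-\frac{5u^2\kappa'^2}{4h^4}.$$

The coefficients have the expansions

$$h^{-2}=1-2u\kappa+3u^2\kappa^2+O(|u\kappa|^3),\qquad V=V_0+\tfrac12u(\kappa^3+\kappa'')+O(\varrho^2u^2).\tag{2.3}$$

The map $J:L^2(\mathbb R)\to L^2(\mathbb R^2)$ is an isometry, and $(J^*\psi)(s)=\int\varphi\,U\psi\,du$. For each $b$, both $J$ and $J^*$ are bounded between the $H^1$ spaces. By Lemma 2.1 they preserve compactness of supports. We define

$$\mathcal W=\{w\in H^1(\mathbb R^2);\ J^*w=0\}.$$

Since $1-JJ^*$ is a bounded projection of $H^1(\mathbb R^2)$ onto $\mathcal W$, the compactly supported elements are dense in $\mathcal W$. The next lemma is the bracketing estimate.

**Lemma 2.2.** *For $w\in\mathcal W$ we have*

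$$q(w,w)\ge\tfrac13\|\nabla w\|^2.\tag{2.4}$$

*In addition, $y=Uw$ satisfies*

$$\int_\Sigma|F(s)|\,\omega(u)\,\big(|y_s|+b|y|\big)\,ds\,du\le C\|F\|\,\|\nabla w\|\quad\text{for}\quad F\in L^2(\mathbb R).\tag{2.5}$$

*Proof.* Put $g(u)=w(\Phi(s,u))$ and $E(s)^2=\int_{|u|<d(s)}|\nabla w|^2h\,du$. Discarding the energy outside the strip, we have $\int E^2ds\le\|\nabla w\|^2$.

For almost every $s$, the function $g$ has mean zero with respect to the probability density

$$m(u)=\frac{h^{1/2}\varphi}{\int h^{1/2}\varphi\,du}\le(1+Cb^{-1})(1+C|u|)\,\frac b2e^{-b|u|}.$$

Hence $g(0)=-\int g'M\,du$, where $M(u)=\int_u^\infty m$ for $u>0$ and $M(u)=-\int_{-\infty}^um$ for $u<0$. We have

$$|M(u)|\le\tfrac12(1+Cb^{-1}+C|u|)e^{-b|u|},\qquad h^{-1}\le1+C|u|.$$

The Schwarz inequality therefore yields

$$\beta|g(0)|^2\le 2b\,E(s)^2\int M^2h^{-1}du\le\big(\tfrac12+Cb^{-1}\big)E(s)^2\le\tfrac23E(s)^2.$$

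Integration in $s$ gives (2.4).

The same bound shows that $|g(u)|\le C(b^{-1}+|u|)^{1/2}E(s)$. We also have $|y|\le C|g|$ and $|y_s|\le C(|\nabla w|+|u||g|)$. Thus $\int\omega(|y_s|+b|y|)\,du\le CE(s)$, and (2.5) follows. ∎

We turn to the terms which prevent an exact separation of variables. Let $\mathcal X$ be the Hilbert space of all $f\in H^1_{\rm loc}(\mathbb R)$ with

$$\|f\|_{\mathcal X}^2=\|\varrho f\|^2+\|\varrho f'\|^2<\infty,$$

and let $\mathcal X^*$ be its antidual.

**Proposition 2.3.** *There are forms $D$ on $\mathcal X\times\mathcal X$ and $B$ on $\mathcal X\times\mathcal W$ such that*

$$\tilde q(Jf,Jg)=\int(f'\bar g'+V_0f\bar g)\,ds+D(f,g),\qquad \tilde q(Jf,w)=B(f,w)$$

*whenever one of the two arguments has compact support. They satisfy*

$$|B(f,w)|\le Cb^{-1}\|f\|_{\mathcal X}\|\nabla w\|,\qquad |D(f,g)|\le Cb^{-2}\|f\|_{\mathcal X}\|g\|_{\mathcal X},\tag{2.6}$$

$$\Big|D(f,g)-\frac3{2b^2}\int\kappa^2f'\bar g'\,ds\Big|\le Cb^{-3}\|f\|_{\mathcal X}\|g\|_{\mathcal X}+Cb^{-2}\|\varrho f\|\,\|\varrho g\|.\tag{2.7}$$

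*Proof.* For $y=Uw$ we have $\int\varphi\bar y\,du=0$. Differentiation gives $\int\varphi\bar y_s\,du=-\int\varphi_s\bar y\,du$. Inserting these relations into (2.2), we obtain

$$B(f,w)=\int_\Sigma\Big[\big((h^{-2}-1)f'\varphi+h^{-2}f\varphi_s\big)\bar y_s+\big((V-V_0)f\varphi+fT\varphi-f'\varphi_s\big)\bar y\Big]ds\,du.$$

By (2.1) and (2.3), the coefficients of $\bar y_s$ and $\bar y$ are bounded by $Cb^{-1}\varrho(|f|+|f'|)\omega$. So (2.5) gives the estimate of $B$.

In the same way,

$$D(f,g)=\int_\Sigma\big[(h^{-2}-1)f'\bar g'+(V-V_0)f\bar g\big]\varphi^2\,ds\,du+O(b^{-3})\|f\|_{\mathcal X}\|g\|_{\mathcal X},$$

where the remainder collects the terms containing $\varphi_s$ or $T\varphi$. The terms of (2.3) which are linear in $u$ integrate to zero, because $\varphi$ is even in $u$. Since $\int u^2\varphi_0^2\,du=1/(2b^2)$, we get (2.7), which implies the estimate of $D$ in (2.6). ∎

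Let $z=k^2-b^2$ with $\operatorname{Re}z<0$, where $k$ may be complex. By (2.4), the form $A(w,\zeta)=q(w,\zeta)-z(w,\zeta)$ satisfies

$$\operatorname{Re}A(w,w)\ge\tfrac13\|\nabla w\|^2+|\operatorname{Re}z|\,\|w\|^2\quad\text{for}\quad w\in\mathcal W.\tag{2.8}$$

For each $f\in\mathcal X$, the Lax–Milgram theorem provides a unique $w_f\in\mathcal W$ with

$$A(w_f,\zeta)=-B(f,\zeta)\quad\text{for all}\quad\zeta\in\mathcal W.$$

We put

$$R(f,g)=D(f,g)+\overline{B(g,w_f)},$$

and write $Rf=R(f,\cdot)\in\mathcal X^*$.

**Proposition 2.4.** *Uniformly in $\operatorname{Re}z<0$, we have*

$$\|R\|_{\mathcal X\to\mathcal X^*}\le Cb^{-2}.\tag{2.9}$$

*Let $\psi=Jf+w$ with $f\in\mathcal X$ and $w\in\mathcal W$. Then $q(\psi,\eta)=z(\psi,\eta)$ for all compactly supported $\eta\in H^1(\mathbb R^2)$ if and only if $w=w_f$ and*

$$(K-k^2)f=-Rf\tag{2.10}$$

*in the sense of distributions.*

*Proof.* From (2.6) and (2.8) we get $\|\nabla w_f\|\le Cb^{-1}\|f\|_{\mathcal X}$. A second use of (2.6) gives (2.9).

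Each test function has the form $\eta=Jg+\zeta$, where $g\in H^1(\mathbb R)$ and $\zeta\in\mathcal W$ have compact support. Testing with $\zeta$ gives $B(f,\zeta)+A(w,\zeta)=0$. By density, this is equivalent to $w=w_f$. Testing with $Jg$ then gives (2.10). ∎

To solve (2.10), we recall some standard facts about real integrable potentials [12, Chapters 4 and 5]. For $\operatorname{Im}k\ge0$ and $|k|\ge k_0$, the equation $Kf=k^2f$ has Jost solutions $j_\pm$, asymptotic to $e^{\pm iks}$ at $\pm\infty$. They are continuous in $k$, and uniformly in $s$ we have

$$j_\pm=e^{\pm iks}\big(1+O(|k|^{-1})\big),\qquad j_\pm'=\pm ik\,e^{\pm iks}\big(1+O(|k|^{-1})\big).\tag{2.11}$$

The transmission coefficient $\tau=2ik/(j_-j_+'-j_-'j_+)$ satisfies $|\tau|\le1$ for real $k$. For such $k$, the solution with incoming amplitude $a$ is $e_a=a_-e_-+a_+e_+$, where $e_\pm=\tau j_\mp$. In particular,

$$|e_\pm|\le C,\qquad |e_\pm'|\le Ck,\qquad \|e_\pm\|_{\mathcal X}\le Ck.\tag{2.12}$$

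**Proposition 2.5.** *Let $\operatorname{Im}k\ge0$, $|k|\ge k_0$ and $|\tau|\le2$. There is an operator $G:\mathcal X^*\to\mathcal X$ such that $(K-k^2)GF=F$ and $\|G\|\le C|k|$. The function $GF$ is bounded, and $(GF)'\in L^2+L^\infty$. For real $k$,*

$$(GF)(s)=\frac{i}{2k}F(\bar e_\pm)\,e^{ik|s|}+o(1)\quad\text{as}\quad s\to\pm\infty.\tag{2.13}$$

*Proof.* We represent $F$ as $F(g)=\int\varrho(F_0\bar g+F_1\bar g')\,ds$ with $\|F_0\|^2+\|F_1\|^2=\|F\|^2$. Then $\|\varrho F_l\|_{L^1}\le C\|F\|$ for $l=0,1$. Put

$$\mathcal G(s,t)=\frac{i\tau}{2k}\,j_+(\max\{s,t\})\,j_-(\min\{s,t\}),\qquad (GF)(s)=\int\varrho\,\big(\mathcal GF_0+\mathcal G_tF_1\big)\,dt.$$

The kernel $\mathcal G$ is the outgoing Green function of $K-k^2$, so $GF$ solves the equation. Off the diagonal, (2.11) gives

$$|k||\mathcal G|+|\mathcal G_s|+|\mathcal G_t|+|k|^{-1}|\mathcal G_{st}|\le C.$$

The jump of $\mathcal G_t$ on the diagonal contributes $\varrho F_1$ to $(GF)'$. Hence

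$$|GF|\le C\|F\|,\qquad |(GF)'-\varrho F_1|\le C|k|\,\|F\|.$$

Since $\varrho\in L^2\cap L^\infty$, the norm bound follows. Dominated convergence gives (2.13). ∎

*Proof of Theorem 1.* Let $\psi=Jf+w$ be a guided wave. We may replace $f$ by $f+J^*w=J^*\psi$ and so assume that $w\in\mathcal W$. This does not change the amplitudes, because $J^*w\in H^1(\mathbb R)$ tends to zero at infinity. It also shows that they depend only on $\psi$.

We have $f\in\mathcal X$. By Propositions 2.4 and 2.5, the function $f+GRf$ solves the homogeneous equation and has the same incoming amplitude as $f$. Thus

$$f+GRf=e_a,\qquad w=w_f.\tag{2.14}$$

Conversely, the same propositions show that every solution $f\in\mathcal X$ of (2.14) gives a guided wave with incoming amplitude $a$.

For $k_0\le k<b$ and large $b$, we have

$$\|GR\|\le Ckb^{-2}\le Cb^{-1}\le\tfrac12.$$

So (2.14) has exactly one solution. By (2.12), it satisfies

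$$\|f\|_{\mathcal X}\le Ck|a|,\qquad \|f-e_a\|_{\mathcal X}\le Ck^2b^{-2}|a|.\tag{2.15}$$

Formula (2.13) now yields

$$\big(S_\beta(k)a-S(k)a\big)_\pm=-\frac{i}{2k}R(f,\bar e_\pm).\tag{2.16}$$

By (2.9), (2.12) and (2.15), the right side is $O(kb^{-2}|a|)$. This proves (1.4).

It remains to exclude singular spectrum. We fix $b$, a compact interval $I\subset(k_0^2-b^2,0)$ and a compactly supported $\Psi\in L^2(\mathbb R^2)$. Let $z=k^2-b^2$ with $\operatorname{Re}z\in I$, $\operatorname{Im}k>0$, and $\operatorname{Im}z>0$ so small that $|\tau|\le2$ and $|k|<b$. Write $(H_\beta-z)^{-1}\Psi=Jf+w$ with $f\in H^1(\mathbb R)$ and $w\in\mathcal W$.

Define $w_\Psi\in\mathcal W$ by $A(w_\Psi,\zeta)=(\Psi,\zeta)$ for $\zeta\in\mathcal W$. As in Proposition 2.4, we get $w=w_f+w_\Psi$ and

$$(K-k^2)f=F-Rf,\qquad F(g)=(J^*\Psi,g)-\overline{B(g,w_\Psi)}.$$

By (2.8) and (2.6), both $\|w_\Psi\|_{H^1}$ and $\|F\|_{\mathcal X^*}$ are bounded uniformly in $z$. For non-real $k^2$, the homogeneous equation has no nonzero bounded solution. Hence $f=G(F-Rf)$, and $\|f\|_{\mathcal X}$ is uniformly bounded. By (2.8), so is $\|w\|$.

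It follows that $((H_\beta-z)^{-1}\Psi,\Psi)$ stays bounded as $\operatorname{Im}z\to0$. By Stone's formula, the spectral measure of $\Psi$ is absolutely continuous in the interior of $I$ (see [11, Section XIII.6]). Such $\Psi$ are dense in $L^2(\mathbb R^2)$, and the theorem follows. ∎

**Remark 2.6.** Let us compare our definition with the setting of [7], where $\Gamma$ coincides with the $x_1$-axis outside a compact set. In that case every bounded solution $\psi$ at the energy $k^2-b^2<0$ is a guided wave.

Indeed, after multiplication by a cutoff which vanishes near the deformation and equals one near infinity, $\psi$ solves the equation of the straight line with a compactly supported $L^2$ source. The straight-line operator is nonnegative on the functions orthogonal to $\varphi_0(x_2)$. Separation of variables therefore gives a particular solution in $f_1(x_1)\varphi_0(x_2)+H^1(\mathbb R^2)$, where $f_1$ is a combination of $e^{\pm ikx_1}$ near each end. The Fourier transform in $x_1$ shows that the tempered solutions of the homogeneous equation are spanned by $e^{\pm ikx_1}\varphi_0(x_2)$. Together with (2.1), this proves the claim.

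Thus $S_\beta(k)$ consists of the reflection and transmission coefficients of [7], with the phases measured in arc length. This convention is needed for any comparison with $K$. If $x_1$ is used instead, the entries acquire phase factors independent of $\beta$, which come from the constant values of $s-x_1$ at the two ends.

## 3. Proof of Theorem 2

In this section $k_0\le k<b$. In view of (2.16), we need the leading term of $R$ on solutions of the comparison equation.

**Proposition 3.1.** *Let $f$ and $g$ be among the functions $e_\pm$, $\bar e_\pm$. Then*

$$R(f,g)=\Big(\frac{3k^2}{2b^2}-\frac{5k^4}{4b^4}\Big)\int\kappa^2f\bar g\,ds+O(kb^{-2}).$$

*Proof.* We use $-f''=(k^2-V_0)f$ and (2.12) throughout. An integration by parts gives

$$\int\kappa^2f'\bar g'\,ds=k^2\int\kappa^2f\bar g\,ds+O(k).$$

Hence (2.7) implies

$$D(f,g)=\frac{3k^2}{2b^2}\int\kappa^2f\bar g\,ds+O(kb^{-2}).\tag{3.1}$$

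To approximate $w_f$, put $P=-\partial_sh^{-2}\partial_s+V-k^2$ and $\mathcal L=P+T$. We have

$$Pf=(h^{-2}-1)(k^2-V_0)f+2u\kappa'h^{-3}f'+(V-V_0)f.$$

By (2.1) and (2.3), it follows that

$$\mathcal L(f\varphi)=-2k^2u\kappa f\varphi+O(kb^{-1}\varrho\omega).\tag{3.2}$$

The same holds for $g$. Moreover,

$$B(f,\zeta)=\int_\Sigma\mathcal L(f\varphi)\,\overline{U\zeta}\,ds\,du\quad\text{for}\quad\zeta\in\mathcal W.\tag{3.3}$$

This follows from (2.2) when $\zeta$ has compact support, and then from (2.5) by density.

We cancel the main term of (3.2) by means of the function

$$p(u)=\frac{u(1+b|u|)}{4b^2}.$$

The product $p\varphi_0$ is $C^1$ and vanishes at $u=0$. A direct calculation gives

$$T(p\varphi_0)=u\varphi_0,\qquad \int up\,\varphi_0^2\,du=\frac5{16b^4}.\tag{3.4}$$

Let $v=2k^2\kappa fp\varphi$, and let $\tilde w=U^{-1}v$, extended by zero. Then $|v|\le Ck^2b^{-3}\varrho\omega$. We have $\tilde w\in\mathcal W$, because $\kappa,\kappa'\in L^2$ and $v$ is odd in $u$. Since $k<b$,

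$$P(\kappa f)=\kappa Pf-h^{-2}(2\kappa'f'+\kappa''f)+2u\kappa'^2h^{-3}f=O\big(k\varrho\,(1+b|u|)^2\big).$$

Combining this with (3.4), and estimating the cutoff terms as in (2.1), we obtain

$$\mathcal Lv=2k^2u\kappa f\varphi+O(kb^{-1}\varrho\omega).\tag{3.5}$$

The main terms of (3.2) and (3.5) cancel. By (2.5), we get

$$|A(\tilde w-w_f,\zeta)|=|A(\tilde w,\zeta)+B(f,\zeta)|\le Ckb^{-2}\|\nabla\zeta\|\quad\text{for}\quad\zeta\in\mathcal W.$$

So $\|\nabla(\tilde w-w_f)\|\le Ckb^{-2}$ by (2.8), and (2.6) gives

$$|B(g,\tilde w-w_f)|\le Ck^2b^{-3}\le Ckb^{-2}.$$

Finally, we apply (3.2) and (3.3) to $g$ and use (3.4). This yields

$$\overline{B(g,\tilde w)}=\int_\Sigma v\,\overline{\mathcal L(g\varphi)}\,ds\,du=-\frac{5k^4}{4b^4}\int\kappa^2f\bar g\,ds+O(kb^{-2}).$$

Adding (3.1), we obtain the assertion. ∎

*Proof of Theorem 2.* By (2.9), (2.12) and (2.15), replacing $f$ by $e_a$ in (2.16) causes an error $O(k^2b^{-4}|a|)=O(\beta^{-2}|a|)$. Proposition 3.1 with $b=\beta/2$ therefore gives

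$$S_\beta(k)-S(k)=-i\Big(\frac{3k}{\beta^2}-\frac{10k^3}{\beta^4}\Big)Z+O(\beta^{-2}),\qquad Z_{\sigma\sigma'}=\int\kappa^2e_\sigma e_{\sigma'}\,ds,$$

where $\sigma,\sigma'\in\{-,+\}$.

From (2.11) and $|\tau|\le1$ we get $e_\pm=e^{\mp iks}+O(k^{-1})$. An integration by parts gives $\int\kappa^2e^{\pm2iks}ds=O(k^{-1})$. Consequently,

$$S(k)=\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(k^{-1}),\qquad Z=\|\kappa\|^2S(k)+O(k^{-1}).$$

The coefficient of $Z$ above is $O(k\beta^{-2})$. Hence $S_\beta(k)=(1-i\theta)S(k)+O(\beta^{-2})$. Since $\theta=O(\beta^{-1})$, this is (1.5).

As $S(k)$ is unitary, we have $\|S_\beta(k)-S(k)\|=|\theta|+O(\beta^{-2})$. The maximum of $|3x-10x^3|$ on $[0,\frac12]$ is $\sqrt{2/5}$, attained at $x=1/\sqrt{10}$. This gives (1.6). ∎

**Remark 3.2.** Let $k=t\beta/2$ with fixed $t\in(0,1)$. The Born approximation for $K$ reads $\tau=1+i\|\kappa\|^2/(8k)+O(k^{-2})$. By (1.5), the transmission coefficient of $H_\beta$ is therefore

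$$1+\frac{i}{8k}(1-t^2)(1-5t^2)\|\kappa\|^2+O(\beta^{-2}).$$

To this order, bending acts as the potential $-\frac14(1-t^2)(1-5t^2)\kappa^2$. This potential is attractive at energies below $-\beta^2/5$, and repulsive between $-\beta^2/5$ and $0$.

**Remark 3.3.** If $\kappa$ has compact support, the proof of (1.4) also covers small momenta. For $0<k\le1$ we then have $|j_\pm|+|j_\pm'|\le C(1+|s|)$ and $(1+|s|)\varrho\in L^2$. Hence $\|G\|\le C(1+|\tau|/k)$ and $\|e_\pm\|_{\mathcal X}\le C|\tau|$.

If $Kf=0$ has no nonzero bounded solution, then $|\tau|\le Ck$, and (1.4) holds on the whole interval $0<k<\beta/2$. Otherwise we use $|\tau|\le1$ and obtain $\|S_\beta(k)-S(k)\|\le Ck^{-1}\beta^{-2}$ for $C\beta^{-2}\le k\le1$.

## 4. Proof of Theorem 3

We take the hyperplane to be $\{x_n=0\}$. The letter $s$ now denotes a point of $\Gamma$, and $|s|$ is its Euclidean norm. We put

$$h=\det(1+uL),\qquad d=d_0\log(e+|s|^2),\qquad \varrho=(1+|s|^2)^{-1},$$

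where $L$ is the differential of the unit normal $\nu$. We define $\Phi$, $\varphi$, $J$, $\mathcal W$ and $\mathcal X$ as before, with $\nabla_\Gamma$ in place of $d/ds$. For small $d_0$, the map $\Phi$ is injective on $\Sigma$. This follows from the tubular neighbourhood theorem, because $\Gamma$ is flat outside a compact set.

In the definition of a guided wave we now require $f\in\mathcal X$. Condition (1.3) is replaced by

$$f(s)=|s|^{-(n-2)/2}\big(a(s/|s|)e^{-ik|s|}+c(s/|s|)e^{ik|s|}\big)+f_0(s),\qquad \lim_{r\to\infty}\frac1r\int_{r<|s|<2r}|f_0|^2=0,\tag{4.1}$$

with $a,c\in L^2(\mathbb S^{n-2})$.

**Lemma 4.1.** *Proposition 2.4 holds in this setting.*

*Proof.* Formula (2.2) remains valid if $h^{-2}v_s\bar y_s$ is replaced by $(1+uL)^{-2}\nabla_\Gamma v\cdot\nabla_\Gamma\bar y$ and $V$ by

$$V=h^{-1/2}\Big(\partial_u^2h^{1/2}+\operatorname{div}_\Gamma\big((1+uL)^{-2}\nabla_\Gamma h^{1/2}\big)\Big).$$

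At $u=0$ this function equals $V_0=\frac14(\operatorname{tr}L)^2-\frac12\operatorname{tr}L^2$, which is the potential of $K$.

The proof of Lemma 2.2 works on each normal segment separately. It uses only that $h^{\pm1}$ are bounded and that $|h-1|+|\nabla_\Gamma h|\le C|u|$. So it applies here, as does (2.1).

The coefficients $(1+uL)^{-2}-1$ and $V-V_0$ are smooth, vanish at $u=0$, and have compact support in $s$. Each is thus the sum of a term linear in $u$, of size $O(\varrho|u|)$, and a remainder $O(\varrho^2u^2)$. These are the only properties of (2.3) needed for (2.6). Proposition 2.4 was deduced from (2.4) and (2.6) alone. ∎

*Proof of Theorem 3.* We use the limiting absorption principle and the Sommerfeld uniqueness theorem for compactly supported perturbations of the Euclidean Laplacian (see [9, Chapter XIV] and [10]), in the following form. For $k>0$, $a\in L^2(\mathbb S^{n-2})$ and $F\in\varrho L^2(\Gamma)$, the equation $(K-k^2)f=F$ has exactly one solution $f\in\mathcal X$ which satisfies (4.1) with the incoming amplitude $a$. Uniformly in $k\in I$, this solution obeys

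$$\|f\|_{\mathcal X}+\|c\|\le C\big(\|a\|+\|F\|\big),\tag{4.2}$$

where $\|F\|$ is the norm in $\varrho L^2$. For $F=0$ we denote the solution by $e_a$, and $S(k)$ is defined by $c=S(k)a$.

The statement extends to $F\in\mathcal X^*$, with the norm of $\mathcal X^*$ in (4.2). Indeed, for large $\Lambda$ the form of $K+\Lambda$ remains coercive after conjugation by $\varrho$. Hence $f_1=(K+\Lambda)^{-1}F$ belongs to $\varrho H^1(\Gamma)$, with norm at most $C\|F\|_{\mathcal X^*}$. It has zero amplitudes, and $f-f_1$ must solve the equation with the source $(\Lambda+k^2)f_1\in\varrho L^2$.

Let $GF$ be the solution with $a=0$. By Lemma 4.1, the guided waves with incoming amplitude $a$ correspond exactly to the solutions of

$$f+GRf=e_a.$$

By (2.9) and (4.2), $\|GR\|\le C\beta^{-2}$. For large $\beta$ there is thus a unique solution, and $\|f\|_{\mathcal X}\le C\|a\|$. The difference $S_\beta(k)a-S(k)a$ is the outgoing amplitude of $-GRf$. By (4.2), its norm is at most $C\|Rf\|_{\mathcal X^*}\le C\beta^{-2}\|a\|$. ∎
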